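\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\cbb}{\mathbb{C}}
\newcommand{\hbb}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kcos}{\mathcal{K}_{\cos}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\imag}{\mathbf{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Equipartition of energy for the generalized Langevin equation]
{The generalized Langevin equation in harmonic potentials:
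A short proof of equipartition of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Didier and Nguyen proved that the stationary generalized Langevin equation,
free or in a harmonic potential, satisfies equipartition of energy when its
memory kernel is a completely monotonic function of $t$ or of $t^2$. We give a
short proof that needs neither hypothesis. The spectral density of the velocity
is the real part of a bounded holomorphic function on the boundary of a half
plane. Poisson's formula for this function yields the kinetic energy in one
limit and the potential energy in another. The same tools recover their theorem
on anomalous diffusion, with a single asymptotic formula for all three regimes.
\end{abstract}

\section{Introduction}

A particle of mass $m$, immersed in a viscoelastic fluid at temperature $T$ and
held by the potential $\gamma x^2/2$, is commonly modeled by the generalized
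Langevin equation (GLE)
\begin{equation}\label{eq:GLE}
\begin{aligned}
\dot x(t)&=v(t),\\
m\,\dot v(t)&=-\lambda v(t)-\gamma x(t)-\beta\int_{-\infty}^t K(t-u)v(u)\,\d u
+\sqrt{\beta k_BT}\,F(t)+\sqrt{2\lambda k_BT}\,\dot W(t).
\end{aligned}
\end{equation}
Here $m,\lambda,\beta>0$ and $\gamma\ge0$ are constants, $k_B$ is Boltzmann's
constant and $\dot W$ is white noise. The stationary force $F$ is tied to the
memory kernel $K$ by the fluctuation--dissipation relation
$\E[F(t)F(u)]=K(t-u)$. When $\gamma=0$, the particle is free and the second
equation involves only $v$. A stationary solution satisfies
\emph{equipartition of energy} if
\begin{equation}\label{eq:equipartition}
\E[m\,v(0)^2]=k_BT\qquad\text{and, when }\gamma>0,\qquad
\E[\gamma\,x(0)^2]=k_BT.
\end{equation}

Relations \eqref{eq:equipartition} were proved by Kou \cite{kou} for exact power
laws and, for the free particle, by Hohenegger \cite{hohenegger} for the
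generalized Rouse kernel, a finite sum of exponentials. For suitable sums of
exponentials they can also be read off a Markovian representation
\cite{glatt,ottobre}. More recently, Hanke \cite{hanke} treated integrable,
possibly matrix--valued kernels by means of Volterra resolvents. For kernels with
a nonintegrable power law tail, the most general result we know of is due to
Didier and Nguyen \cite[Theorems 3.4 and 3.5]{DN}. They assume that $K(t)$ is a
completely monotonic function of $t$ or of $t^2$. Their proof continues the
Fourier transform of $K$ into the complex plane through Bernstein's
representation, which in the second case calls for estimates on the Faddeeva
function. It then excludes zeros of four denominators and evaluates three
contour integrals.

In this paper, we prove \eqref{eq:equipartition} for every kernel for which
\cite{DN} constructs a stationary solution, with no assumption of complete
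monotonicity. The argument can be summarized in a few lines. Let $L$ be the
Laplace transform of $K$, and consider the \emph{admittance}
\begin{equation}\label{eq:Y}
Y(s)=\frac{1}{ms+\lambda+\beta L(s)+\gamma/s}.
\end{equation}
For $\Re s\ge0$, every term in the denominator has nonnegative real part, so
$|Y|\le1/\lambda$. Up to the factor $k_BT/2\pi$, the spectral density of $v$ is
$r_{22}(\omega)=2\Re Y(\imag\omega)$. Thus, Poisson's formula reads
\begin{equation}\label{eq:key}
Y(\sigma)=\frac1{2\pi}\int_\rbb\frac{\sigma}{\sigma^2+\omega^2}\,
r_{22}(\omega)\,\d\omega,\qquad\sigma>0.
\end{equation}
The two relations in \eqref{eq:equipartition} are the limits
$\sigma Y(\sigma)\to1/m$ as $\sigma\to\infty$ and $Y(\sigma)/\sigma\to1/\gamma$
as $\sigma\to0$.

The idea of viewing equipartition as a sum rule is not ours. Kubo \cite{kubo}
computed the velocity variance from the analyticity of the admittance, and Ford,
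Lewis and O'Connell \cite{FLO} stressed that the transform of a physical memory
kernel is a positive real function. Formula \eqref{eq:key} is the
Kramers--Kronig relation at imaginary frequency \cite[\S123]{LL}. {\L}uczka
\cite{luczka} used that relation to normalize energy distributions of quantum
systems in a Gibbs state; see \cite{BSL} for the corresponding distributions of
the oscillator. In circuit theory such identities go back to Bode \cite{bode},
and a general theory is given in \cite{BLG}. To apply the idea to
\eqref{eq:GLE}, one must justify \eqref{eq:key} for kernels that are not
integrable, so that $L$ is unbounded at the origin. Our contribution is to
observe that Dirichlet's test and one form of Poisson's formula, applied first to
$L$ and then to $Y$, are all that this takes. We prove both, and we use no lemma
from \cite{DN} and no general theorem on sum rules.

The same two tools give the remaining theorems of \cite{DN}, on well--posedness
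and on anomalous diffusion. For the latter, they replace three Abelian lemmas and
three separate estimates by one comparison, which also identifies the constants.

The rest of the paper has three sections. Section~\ref{sec:prelim} fixes the
assumptions and the notion of solution, Section~\ref{sec:main} states the
results, and Section~\ref{sec:proofs} proves them. Equipartition of energy
requires only Section~\ref{sec:lemmas}, the computation of the spectral density
in Section~\ref{sec:wellposed}, and Section~\ref{sec:equipartition}.

\section{Assumptions and preliminaries}\label{sec:prelim}

We write $\widehat f(\omega)=\int_\rbb f(t)e^{-\imag t\omega}\d t$, and we use
the same notation for the Fourier transform of a tempered distribution. The
Schwartz space is denoted by $\Sc$, and $f\simeq g$ means that $f/g\to1$. The two
assumptions below are Assumptions 2.1 and 2.2 of \cite{DN}.

\begin{assumption}\label{cond:K}
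The kernel $K$ has the following properties.
\begin{itemize}
\item[(I)]
\begin{itemize}
\item[(a)] $K\in L^1_{\rm loc}(\rbb)$ is even, and $0<K(t)<\infty$ for $t\ne0$;
\item[(b)] $K$ is nonincreasing on some half line $[t_0,\infty)$, $t_0>0$, and
tends to $0$ at infinity;
\item[(c)] the improper integral
$\Kcos(\omega)=\int_0^\infty K(t)\cos(\omega t)\,\d t$ is positive for
$\omega\neq0$.
\end{itemize}
\item[(II)] Either $K\in L^1(\rbb)$, or $K(t)\simeq c_\alpha t^{-\alpha}$ as
$t\to\infty$ for some $\alpha\in(0,1]$ and $c_\alpha>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{cond:noise}
$F$ and $\dot W$ are uncorrelated, centered, stationary random distributions with
covariances $K$ and $\delta_0$. Thus, for $G=\sqrt\beta F+\sqrt{2\lambda}\,\dot W$
and $\f_1,\f_2\in\Sc$,
\[
\E\big[\la G,\f_1\ra\overline{\la G,\f_2\ra}\big]
=\int_\rbb\big(2\lambda\f_1+\beta K*\f_1\big)(t)\,\overline{\f_2(t)}\,\d t .
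\]
\end{assumption}

Solutions are sought among the stationary operators of \cite{DN,MN}, which extend
the stationary random distributions of \cite{ito,yaglom}. Let
$\rho(\omega)=(\rho_{ij}(\omega))_{1\le i,j\le2}$ be Hermitian and nonnegative
definite, with $(1+\omega^2)^{-p}\|\rho(\omega)\|$ integrable for some $p$. Let
$(Z_1,Z_2)$ be a centered orthogonal random measure with covariance
$\frac{k_BT}{2\pi}\rho(\omega)\d\omega$. The \emph{stationary operator}
$(\Phi_1,\Phi_2)=(X,V)$ \emph{with density} $\rho$ is given by
$\la\Phi_j,g\ra=\int\widehat g\,\d Z_j$. It is defined for those tempered
distributions $g$ such that $\widehat g$ is a function in
$L^2(\rho_{jj}\d\omega)$. The only property we need is the isometry
\begin{equation}\label{eq:isometry}
\E\big[\la\Phi_i,g_1\ra\overline{\la\Phi_j,g_2\ra}\big]
=\frac{k_BT}{2\pi}\int_\rbb\widehat{g_1}(\omega)\overline{\widehat{g_2}(\omega)}\,
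\rho_{ij}(\omega)\,\d\omega .
\end{equation}

Testing \eqref{eq:GLE} against $\f\in\Sc$ and integrating by parts leads to the
expressions
\[
\Psi(\f)(t)=-m\f'(t)+\lambda\f(t)+\beta\int_0^\infty K(u)\f(t+u)\,\d u,
\qquad
\Lambda(\f)=\la V,\Psi(\f)\ra+\gamma\la X,\f\ra,
\]
and to the following notion of solution \cite[Definition 2.3 and Remark 3.2]{DN}.

\begin{definition}\label{def:solution}
For $\gamma>0$, a stationary operator $(X,V)$ is a weak stationary solution of
\eqref{eq:GLE} if $\la V,\Psi(\f)\ra$ is defined for every $\f\in\Sc$ and, for
all $\f_1,\f_2\in\Sc$,
\begin{gather}
\E\big[\la X,-\f_1'\ra\overline{\la X,-\f_2'\ra}\big]
=\E\big[\la V,\f_1\ra\overline{\la V,\f_2\ra}\big]
=\E\big[\la X,-\f_1'\ra\overline{\la V,\f_2\ra}\big],\label{eq:weak1}\\
\E\big[\Lambda(\f_1)\overline{\Lambda(\f_2)}\big]
=k_BT\,\E\big[\la G,\f_1\ra\overline{\la G,\f_2\ra}\big].\label{eq:weak2}
\end{gather}
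For $\gamma=0$, a solution consists of $V$ alone, and \eqref{eq:weak1} is omitted.
\end{definition}

When $\rho_{11}$ and $\rho_{22}$ are integrable, we set $x(t)=\la X,\delta_t\ra$
and $v(t)=\la V,\delta_t\ra$. As in \cite{DN}, these processes are taken to be
real. Their time integrals are understood in mean square, and so agree almost
surely with the pathwise integrals of any continuous modification.

Finally, let
\[
\hbb=\{s\in\cbb:\Re s>0\}\qquad\text{and}\qquad D=\{s\in\cbb:\Re s\ge0,\ s\ne0\}.
\]
For $s\in D$, define
\[
L(s)=\lim_{A\to\infty}\int_0^Ae^{-st}K(t)\,\d t
\qquad\text{and}\qquad
\zeta(s)=ms+\lambda+\beta L(s).
\]
The limit exists by Lemma~\ref{lem:dirichlet} below. Note that
$\Re\zeta(\imag\omega)=\lambda+\beta\Kcos(\omega)$. For $\omega\ne0$, put
\begin{equation}\label{eq:r}
r_{11}(\omega)=\frac{2\Re\zeta(\imag\omega)}{|\gamma+\imag\omega\zeta(\imag\omega)|^2},
\qquad r_{22}(\omega)=\omega^2r_{11}(\omega),
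\qquad r_{12}(\omega)=\overline{r_{21}(\omega)}=\imag\omega\,r_{11}(\omega).
\end{equation}
The denominator does not vanish, because the imaginary part of
$\gamma+\imag\omega\zeta(\imag\omega)$ is $\omega\Re\zeta(\imag\omega)$. The
matrix $r=(r_{ij})$ is nonnegative definite, and it is the one that appears in
\cite{DN}.

\section{Main results}\label{sec:main}

Assumptions~\ref{cond:K} and~\ref{cond:noise} are in force from now on. We begin
with the description of the solutions, which is \cite[Theorem 3.1]{DN} together
with its counterpart for the free particle \cite{DN20,MN}.

\begin{theorem}\label{thm:wellposed}
For $\gamma>0$, a stationary operator with density $\rho$ is a weak stationary
solution of \eqref{eq:GLE} if and only if $\rho=r$ a.e. For $\gamma=0$, the
condition is $\rho_{22}=r_{22}$ a.e. The function $r_{22}$ is integrable, and so
is $r_{11}$ when $\gamma>0$.
\end{theorem}

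The next statement is \cite[Theorem 3.3]{DN}, with the growth rates in part (c)
sharpened to explicit equivalents.

\begin{theorem}\label{thm:diffusion}
Let $\gamma>0$, and let $(x(t),v(t))$ be the process associated with a weak
stationary solution of \eqref{eq:GLE}.
\begin{itemize}
\item[(a)] $\E\big[\int_0^tx(u)\d u\int_0^tv(u)\d u\big]=0$ for every $t\in\rbb$.
\item[(b)] $\E\big|\int_0^tv(u)\d u\big|^2\to2\,\E|x(0)|^2$ as $t\to\infty$.
\item[(c)] As $t\to\infty$,
\begin{equation}\label{eq:msd}
\E\Big|\int_0^tx(u)\,\d u\Big|^2\simeq\frac{2k_BT}{\gamma^2}
\Big(\lambda t+\beta\int_0^t(t-u)K(u)\,\d u\Big).
\end{equation}
In the three cases $K\in L^1(\rbb)$, $\alpha=1$ and $\alpha\in(0,1)$, the
expression in parentheses is equivalent, respectively, to
\[
\Big(\lambda+\beta\int_0^\infty K(u)\,\d u\Big)t,\qquad
\beta c_1\,t\log t,\qquad
\frac{\beta c_\alpha}{(1-\alpha)(2-\alpha)}\,t^{2-\alpha}.
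\]
\end{itemize}
\end{theorem}

Our main result treats the free and the trapped particle together.

\begin{theorem}\label{thm:equipartition}
Let $\gamma\ge0$. Every weak stationary solution of \eqref{eq:GLE} satisfies
$\E[m\,v(0)^2]=k_BT$. If $\gamma>0$, it also satisfies
$\E[\gamma\,x(0)^2]=k_BT$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:equipartition} contains \cite[Theorems 3.4 and 3.5]{DN}, where
$K$ is further required to be a completely monotonic function of $t$ or of $t^2$.
It also covers kernels such as $(1+|t|)^{-\alpha}+\max\{1-|t|,0\}$,
$0<\alpha\le1$, which are not differentiable at $t=1$ and hence belong to neither
class.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

The letter $C$ stands for a positive constant that may change from line to line.

\subsection{The Laplace transform of the memory kernel}\label{sec:lemmas}

We need two classical facts, in a form that tolerates a singularity at $s=0$. The
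first is Dirichlet's test.

\begin{lemma}\label{lem:dirichlet}
The function $L$ is well defined and continuous on $D$, and holomorphic on $\hbb$.
For $s\in D$ and $A\ge t_0$,
\begin{equation}\label{eq:Lbound}
|L(s)|\le\int_0^AK(t)\,\d t+\frac{2K(A)}{|s|}.
\end{equation}
In particular, $L$ is bounded for $|s|\ge1$, and $sL(s)\to0$ as $s\to0$ in $D$.
\end{lemma}

\begin{proof}
The integral of $e^{-st}$ over any bounded subinterval of $[0,\infty)$ has modulus
at most $2/|s|$. For $t_0\le A<B$, each set $J_y=\{t\in[A,B]:K(t)>y\}$ is an
interval. Hence,
\[
\Big|\int_A^Be^{-st}K(t)\,\d t\Big|
=\Big|\int_0^{K(A)}\!\!\int_{J_y}e^{-st}\,\d t\,\d y\Big|\le\frac{2K(A)}{|s|}.
\]
Since $K(A)\to0$, the entire functions $\int_0^Ae^{-st}K(t)\,\d t$ converge locally
uniformly on $D$, and \eqref{eq:Lbound} holds. Finally, \eqref{eq:Lbound} gives
$\limsup_{s\to0}|sL(s)|\le2K(A)$ for every $A\ge t_0$.
\end{proof}

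The second is Poisson's formula, with its usual proof.

\begin{lemma}\label{lem:poisson}
Let $f$ be continuous on $D$, holomorphic on $\hbb$ and bounded for $|s|\ge1$.
Suppose that $sf(s)\to0$ as $s\to0$ in $D$, and that $\Re f(\imag\omega)\ge0$ for
all real $\omega\ne0$. Then
\[
\Re f(s)=\frac1\pi\int_\rbb\frac{\Re s}{|s-\imag\omega|^2}\,
\Re f(\imag\omega)\,\d\omega,\qquad s\in\hbb.
\]
\end{lemma}

\begin{proof}
Fix $s\in\hbb$. For small $\varepsilon>0$, let $\Gamma_\varepsilon$ be the
positively oriented boundary of the half annulus
$\{w\in\hbb:\varepsilon<|w|<1/\varepsilon\}$. Cauchy's formula, applied to the
function $w\mapsto2(\Re s)f(w)/(w+\bar s)$, gives
\[
f(s)=\frac1{2\pi\imag}\int_{\Gamma_\varepsilon}
\frac{2(\Re s)f(w)}{(w-s)(w+\bar s)}\,\d w .
\]
As $\varepsilon\to0$, the outer arc contributes $O(\varepsilon)$ and the inner arc
contributes $O(\max_{|w|=\varepsilon}|wf(w)|)=o(1)$. The imaginary axis is
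traversed downwards, and on it $(w-s)(w+\bar s)=-|s-w|^2$. Therefore,
\[
f(s)=\frac1\pi\int_{\varepsilon<|\omega|<1/\varepsilon}
\frac{\Re s}{|s-\imag\omega|^2}\,f(\imag\omega)\,\d\omega+o(1).
\]
Now take real parts and use monotone convergence.
\end{proof}

Since $\Re L(\imag\omega)=\Kcos(\omega)>0$, Lemma~\ref{lem:dirichlet} shows that
Lemma~\ref{lem:poisson} applies to $f=L$. It follows that
\begin{equation}\label{eq:positive}
\Re L(s)>0,\qquad s\in D.
\end{equation}
For the proofs of Theorems~\ref{thm:wellposed} and~\ref{thm:diffusion}, we also
record the formula for $f=\lambda+\beta L$ at real points:
\begin{equation}\label{eq:poissonL}
\lambda+\beta L(\sigma)=\frac1\pi\int_\rbb\frac{\sigma}{\sigma^2+\omega^2}\,
\Re\zeta(\imag\omega)\,\d\omega,\qquad\sigma>0.
\end{equation}
In particular, $\Re\zeta(\imag\omega)/(1+\omega^2)$ is integrable.

\subsection{Wellposedness}\label{sec:wellposed}

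As in \cite{DN,MN}, we rewrite Definition~\ref{def:solution} in Fourier variables.
In this subsection and the next, $\zeta$ abbreviates $\zeta(\imag\omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
By Assumption~\ref{cond:K} (II), there is $a\in(0,1)$ such that $K(t)\le Ct^{-a}$
for large $t$. (If $K$ is integrable, use $tK(t)\le2\int_{t/2}^tK$.) Choosing
$A=\max\{t_0,1/|s|\}$ in \eqref{eq:Lbound} gives $|L(s)|\le C(1+|s|^{a-1})$. For
$\sigma>0$, the Fourier transform of $e^{-\sigma t}K(t)1_{\{t>0\}}$ is
$L(\sigma+\imag\omega)$. Letting $\sigma\to0$, dominated convergence shows that the
tempered distribution $K(t)1_{\{t>0\}}$ has Fourier transform $L(\imag\omega)$.
Consequently, $\widehat K=2\Kcos$, and
\[
\widehat{\Psi(\f)}=\overline{\zeta}\,\widehat\f,\qquad
\E\big[\la G,\f_1\ra\overline{\la G,\f_2\ra}\big]
=\frac1{2\pi}\int_\rbb2(\Re\zeta)\,\widehat{\f_1}\,\overline{\widehat{\f_2}}\,\d\omega .
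\]

By \eqref{eq:isometry}, every term of \eqref{eq:weak1} and \eqref{eq:weak2} is now
the integral of $\widehat{\f_1}\,\overline{\widehat{\f_2}}$ against a function that
is locally integrable on $\rbb\setminus\{0\}$. We may take for $\widehat{\f_1}$ and
$\widehat{\f_2}$ any elements of $C_c^\infty(\rbb\setminus\{0\})$. So, provided that
$\la V,\Psi(\f)\ra$ is always defined, \eqref{eq:weak1} and \eqref{eq:weak2} are
equivalent, respectively, to
\[
\omega^2\rho_{11}=\rho_{22}=-\imag\omega\rho_{12}
\qquad\text{and}\qquad
|\zeta|^2\rho_{22}+2\gamma\Re(\zeta\rho_{12})+\gamma^2\rho_{11}=2\Re\zeta
\qquad\text{a.e.}
\]
Given the first relation, the second reads
$|\gamma+\imag\omega\zeta|^2\rho_{11}=2\Re\zeta$, so together they say that
$\rho=r$. For $\gamma=0$, the second relation alone says that $\rho_{22}=r_{22}$.
This proves the ``only if'' part.

It remains to check integrability. The ratio
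$|\omega\zeta|/|\gamma+\imag\omega\zeta|$ is continuous for $\omega\ne0$. By
Lemma~\ref{lem:dirichlet}, it has finite limits at $0$ and at $\pm\infty$, so it is
bounded. Thus, $|\zeta|^2r_{22}\le C\Re\zeta$, and \eqref{eq:poissonL} shows that
$\la V,\Psi(\f)\ra$ is defined when $\rho_{22}=r_{22}$. Since also
$1+\omega^2\le C|\zeta|^2$, the function $r_{22}$ is integrable. If $\gamma>0$, then
$r_{11}\le r_{22}$ for $|\omega|\ge1$ and $r_{11}\le C\Re\zeta$ for $|\omega|\le1$.
Hence, $r_{11}$ is integrable as well.
\end{proof}

\subsection{Anomalous diffusion of $(x(t),v(t))$}\label{sec:diffusion}

At low frequencies, $\gamma^2r_{11}$ is equivalent to $2\Re\zeta$, which is the
spectral density of the noise $G$. Part (c) follows from this observation alone.

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
Let $\kappa_t(\omega)=|\int_0^te^{-\imag u\omega}\d u|^2=2(1-\cos t\omega)/\omega^2$.
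By \eqref{eq:isometry} and Fubini's theorem, the covariance matrix of
$\int_0^t(x(u),v(u))\,\d u$ is $\frac{k_BT}{2\pi}\int_\rbb\kappa_t\,r\,\d\omega$.

(a) The function $\kappa_tr_{12}$ is odd.

(b) We have $\kappa_tr_{22}=2(1-\cos t\omega)r_{11}$, and the Riemann--Lebesgue
lemma applies.

(c) For $t\ge0$, we claim that
\[
N(t):=\frac1\pi\int_\rbb\kappa_t\Re\zeta\,\d\omega
=2\lambda t+2\beta\int_0^t(t-u)K(u)\,\d u .
\]
Indeed, $\int_0^\infty e^{-\sigma t}\kappa_t(\omega)\,\d t
=2/(\sigma(\sigma^2+\omega^2))$. So, by \eqref{eq:poissonL}, both sides have Laplace
transform $2(\lambda+\beta L(\sigma))/\sigma^2$. Both are continuous in $t$, and the
claim follows.

Let $\varepsilon>0$. Since $\omega\zeta\to0$ as $\omega\to0$, there is $\delta>0$ such
that $|\gamma^2r_{11}-2\Re\zeta|\le2\varepsilon\Re\zeta$ for $0<|\omega|<\delta$. Using
$\kappa_t\le4/\omega^2$ for the other frequencies, we obtain
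\[
\bigg|\frac{\gamma^2}{k_BT}\,\E\Big|\int_0^tx(u)\,\d u\Big|^2-N(t)\bigg|
\le\varepsilon N(t)+\frac2\pi\int_{|\omega|\ge\delta}
\frac{\gamma^2r_{11}+2\Re\zeta}{\omega^2}\,\d\omega .
\]
The last integral is finite and does not depend on $t$, while $N(t)\to\infty$. This
proves \eqref{eq:msd}. The three equivalents follow from
$\int_0^t(t-u)K(u)\,\d u=\int_0^t\int_0^yK(u)\,\d u\,\d y$, because the inner integral
is equivalent, as $y\to\infty$, to $\int_0^\infty K$, to $c_1\log y$ and to
$c_\alpha y^{1-\alpha}/(1-\alpha)$ in the respective cases.
\end{proof}

\subsection{Equipartition of energy}\label{sec:equipartition}

We now apply Lemma~\ref{lem:poisson} to the admittance $Y(s)=(\zeta(s)+\gamma/s)^{-1}$
defined in \eqref{eq:Y}.

\begin{proof}[Proof of Theorem~\ref{thm:equipartition}]
By \eqref{eq:positive}, $\Re(\zeta(s)+\gamma/s)\ge\lambda$ on $D$. Hence, $Y$ is
continuous on $D$, holomorphic on $\hbb$ and bounded by $1/\lambda$. On the imaginary
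axis,
\[
2\Re Y(\imag\omega)
=\frac{2\Re\zeta(\imag\omega)}{|\zeta(\imag\omega)+\gamma/(\imag\omega)|^2}
=r_{22}(\omega)\ge0 .
\]
Since $Y(\sigma)$ is real for $\sigma>0$, Lemma~\ref{lem:poisson} gives
\eqref{eq:key}.

Multiplying \eqref{eq:key} by $\sigma$, we get
\[
\frac1{m+(\lambda+\beta L(\sigma))/\sigma+\gamma/\sigma^2}
=\frac1{2\pi}\int_\rbb\frac{\sigma^2}{\sigma^2+\omega^2}\,r_{22}(\omega)\,\d\omega .
\]
As $\sigma\to\infty$, $L(\sigma)$ stays bounded. By monotone convergence,
$\frac1{2\pi}\int_\rbb r_{22}=1/m$.

If $\gamma>0$, dividing \eqref{eq:key} by $\sigma$, we get
\[
\frac1{m\sigma^2+\lambda\sigma+\beta\sigma L(\sigma)+\gamma}
=\frac1{2\pi}\int_\rbb\frac{\omega^2}{\sigma^2+\omega^2}\,r_{11}(\omega)\,\d\omega .
\]
As $\sigma\to0$, $\sigma L(\sigma)\to0$. By monotone convergence,
$\frac1{2\pi}\int_\rbb r_{11}=1/\gamma$.

By Theorem~\ref{thm:wellposed} and \eqref{eq:isometry},
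$\E[v(0)^2]=\frac{k_BT}{2\pi}\int_\rbb r_{22}$ and, when $\gamma>0$,
$\E[x(0)^2]=\frac{k_BT}{2\pi}\int_\rbb r_{11}$. The theorem follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:equipartition} remains true for $\lambda=0$, the case considered in
\cite{kou}. The ``only if'' part of Theorem~\ref{thm:wellposed} did not use
$\lambda>0$, so it suffices to let $\lambda\to0$ in \eqref{eq:key}. Write $Y_\lambda$
and $r_{22}^\lambda$ to show the dependence on $\lambda$. By \eqref{eq:positive},
$Y_0$ is continuous on $D$ and $|Y_\lambda|\le|Y_0|$. Also, $Y_0$ tends to $0$ at
infinity. Thus, for each $\delta>0$, dominated convergence applies on
$\{|\omega|\ge\delta\}$. For the remaining frequencies, \eqref{eq:key} with
$\sigma=\delta$ gives
\[
\int_{|\omega|<\delta}r_{22}^\lambda(\omega)\,\d\omega
\le4\pi\delta\,Y_\lambda(\delta)\le\frac{4\pi\delta}{\beta L(\delta)} .
\]
This tends to $0$ with $\delta$, uniformly in $\lambda$, because $L$ is positive and
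decreasing on $(0,\infty)$. Hence, \eqref{eq:key} holds for $\lambda=0$, and the two
limits in $\sigma$ are taken as before.
\end{remark}

\end{document}
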